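\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[centering,margin=2.3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{times}

\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title[Sensitivity in reflection groups]{On sensitivity in reflection groups and minimal Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a bipartite Cayley graph has a largest subcube of dimension $\kappa$, then by Huang's theorem any set of more than half its vertices induces maximum degree at least $\lceil\sqrt{\kappa}\rceil$. Garc\'ia-Marco and Knauer proved that this value is attained for products of Coxeter groups of types $\mathbf{A_n}$ and $\mathbf{I_2}(2k+1)$, and conjectured the same for all finite Coxeter groups.

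First, we prove this conjecture by an argument that is uniform in the type. More generally, the bound is attained for every finite group generated by linearly independent reflections whose non-commutation graph is perfect. This includes the symmetric group with respect to any tree of transpositions.

Second, we show that for arbitrary minimal generating sets of involutions no upper bound in terms of $\kappa$ exists. The induced degree can be forced to be linear in the degree of the graph, for any prescribed lower bound on the girth.

Finally, we construct non-bipartite minimal Cayley graphs in which every set larger than the independence number induces linear maximum degree. The last two results answer two further questions of Garc\'ia-Marco and Knauer.
\end{abstract}

\maketitle

\section{Introduction}

Huang's solution~\cite{Huang} of the Sensitivity Conjecture says that any $2^{d-1}+1$ vertices of the hypercube $Q_d$ induce a subgraph with a vertex of degree at least $\sqrt{d}$. A construction of Chung, F\"uredi, Graham, and Seymour~\cite{CFGS} attains $\lceil\sqrt d\rceil$. For a finite simple graph $G$ with at least one edge and independence number $\alpha(G)$, the \emph{sensitivity} $\sigma(G)$ is the least maximum degree $\Delta(G[K])$ of a subgraph induced by a set $K$ with $|K|>\alpha(G)$. If $G$ is regular and bipartite, the condition means that $K$ has more than half the vertices. Thus $\sigma(Q_d)=\lceil\sqrt d\rceil$, and Huang proposed to study $\sigma$ for other very symmetric graphs.

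Much of the work on this problem concerns Cayley graphs. For a finite group $\Gamma$ generated by $C\subseteq\Gamma\setminus\{1\}$, the graph $\Cay(\Gamma,C)$ has vertex set $\Gamma$ and edges $\{x,xc\}$ with $c\in C$. It is \emph{minimal} if no proper subset of $C$ generates $\Gamma$. Huang's bound was extended to $\mathbb Z_2^n$ by Alon and Zheng~\cite{AZ} and, up to a factor $\sqrt2$, to bipartite Cayley graphs of abelian groups by Potechin and Tsang~\cite{PT}. On the other hand, Lehner and Verret~\cite{LV} found bipartite Cayley graphs of arbitrarily large degree and sensitivity $1$.

Garc\'ia-Marco and Knauer~\cite{GK} replaced the degree by the dimension $\kappa(G)$ of a largest hypercube that is a subgraph of $G$. They observed that $\sigma(G)\geq\sqrt{\kappa(G)}$ for all bipartite Cayley graphs, and studied when
\begin{equation}\label{eq:tight}
\sigma(G)=\left\lceil\sqrt{\kappa(G)}\right\rceil .
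\end{equation}
Their main result on this is that \eqref{eq:tight} holds for products of Coxeter groups of types $\mathbf{A_n}$ and $\mathbf{I_2}(2k+1)$~\cite[Corollary~6.7]{GK}. They also proved it for star graphs, for $\mathbf{I_2}(n)$ and $\mathbf{I_2}(n)\times\mathbf{I_2}(n')$, and by computer for some groups including $\mathbf{H_3}$, $\mathbf{H_4}$, $\mathbf{F_4}$, and $\mathbf{E_6}$. For $\mathbf{B_n}$ and $\mathbf{D_n}$ they came within one of it. They conjectured \eqref{eq:tight} for all finite Coxeter groups~\cite[Conjecture~6.10]{GK}. Recently, Hong, Wu, and Xia~\cite{HWX} showed that a Cartesian product of $k$ trees with perfect matchings has sensitivity $\lceil\sqrt k\rceil$, and extended this to factors with a suitable matching cut. To our knowledge the conjecture has remained open for the families $\mathbf{B_n}$ and $\mathbf{D_n}$, for $\mathbf{E_7}$ and $\mathbf{E_8}$, and for general products.

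\bigskip

In the first part of this paper we prove the conjecture (Theorem~\ref{thm:coxeter}). It is a case of a result on finite groups generated by linearly independent reflections, over any field of characteristic different from $2$ (Theorem~\ref{thm:reflection}). Their Cayley graphs always satisfy $\sigma\leq\kappa$, and they satisfy \eqref{eq:tight} whenever the graph of non-commuting pairs of generators is perfect. In that case we even determine which pairs of degree bounds $a,b$ can be imposed on the two bipartition classes: exactly those with $ab\geq\kappa$. As another application we obtain the sensitivity of the symmetric group with respect to any tree of transpositions (Corollary~\ref{cor:trees}). The results of~\cite{GK} on star graphs and on type $\mathbf{A_n}$ are the cases of a star and a path.

\bigskip

The second part is about minimal Cayley graphs in general. In~\cite[Question~7.7]{GK} it is asked whether $\sigma$ is bounded by a function of $\kappa$ on all bipartite minimal Cayley graphs. The answer is no, even for generating sets of involutions and large girth (Corollary~\ref{cor:girth}). In~\cite[Question~8.2]{GK} the authors ask for non-bipartite, possibly minimal, Cayley graphs whose sensitivity grows with the degree. The Hamming graphs over $\mathbb Z_3$ are not such a family~\cite[Theorem~8.1]{GK}, see also~\cite{AFGK}. Popova~\cite{Popova} showed that the tensor powers of a triangle are, but from the third power on these are not minimal Cayley graphs of $\mathbb Z_3^n$. We give minimal examples whose sensitivity is linear in the degree (Corollary~\ref{cor:nonbip}). Both answers come from lower bounds on $\sigma$ in terms of a least eigenvalue (Theorem~\ref{thm:least}).

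\section{Bounds and constructions from matching cuts}

In this section $G=(V,E)$ is bipartite, with a fixed bipartition into \emph{even} and \emph{odd} vertices. For $X\subseteq V$ we write $\even(X)$ and $\odd(X)$ for its two parts, and
\[\varepsilon(X)=|\even(X)|-|\odd(X)|.\]
For positive integers $a,b$, we call $K\subseteq V$ an \emph{$(a,b)$-set} if the degrees of $G[K]$ are at most $a$ in one bipartition class and at most $b$ in the other. So the $(k,k)$-sets are the sets with $\Delta(G[K])\leq k$.

We begin with the lower bound, which is essentially known. It combines the averaging argument of~\cite[Proposition~5.1]{GK} with a two-sided form of Huang's theorem noted in~\cite{LNS}.

\begin{proposition}\label{prop:lower}
If a bipartite Cayley graph $G$ has an $(a,b)$-set $K$ with more than half the vertices, then $ab\geq\kappa(G)$.
\end{proposition}
\begin{proof}
Let $Q$ be a subcube of dimension $\kappa(G)$. The left translates of $Q$ cover all vertices of $G$ equally often, so we may assume that $K$ contains more than half the vertices of $Q$. Let $A$ be the adjacency matrix of the subgraph of $Q$ induced by these vertices. Huang~\cite{Huang} proved that the largest eigenvalue of any induced subgraph of $Q_d$ on more than $2^{d-1}$ vertices is at least $\sqrt d$. Hence $A^2$ has an eigenvalue that is at least $\kappa(G)$. The row sums of $A^2$ count walks of length two, so they are at most $ab$.
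\end{proof}

We now turn to constructions. Let $D$ be a graph with nonempty vertex set $S$, and let $N$ be a positive integer. A \emph{$D$-family of weight $N$} in $G$ is a family $(Z_s)_{s\in S}$ of subsets of $V$ with the following properties.
\begin{enumerate}
\item[(Z1)] For every $s\in S$, the edges between $Z_s$ and $V\setminus Z_s$ form a matching.
\item[(Z2)] If $s,t$ are adjacent in $D$, then no vertex outside $Z_s\cup Z_t$ has both a neighbor in $Z_s$ and a neighbor in $Z_t$.
\item[(Z3)] We have $|\varepsilon(\bigcap_{s\in S}Z_s)|=N$, and $\varepsilon(\bigcap_{s\in I}Z_s)=0$ for all $I\subsetneq S$.
\end{enumerate}
The empty intersection is $V$, so (Z3) includes $\varepsilon(V)=0$.

The next lemma applies the AND of ORs of~\cite{CFGS} to the sets $Z_s$ and then twists by parity, as in~\cite{GL}. This scheme was carried over to lattices in~\cite[Lemma~5.5]{GK}, and to Cartesian products with one matching cut per factor in~\cite{HWX}. What we add is (Z2), by which a whole clique of $D$ contributes only one to the degree. We denote by $\theta(D)$ the least number of cliques partitioning $S$.

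\begin{lemma}\label{lem:construction}
Let $G$ have a $D$-family of weight $N$, and let $S$ be partitioned into at most $b$ nonempty sets $P_j$ with $\alpha(D[P_j])\leq a$. Then $V$ can be partitioned into two $(a,b)$-sets of sizes $\frac{|V|}{2}+N$ and $\frac{|V|}{2}-N$. Such a partition of $S$ exists whenever $ab\geq\theta(D)$.
\end{lemma}
\begin{proof}
Consider the set
\[U=\bigcap_j\ \bigcup_{s\in P_j}Z_s .\]
We first count the edges between $U$ and $V\setminus U$ at a vertex $x$.

\emph{Case $x\in U$.} For each $j$ choose $s_j\in P_j$ with $x\in Z_{s_j}$. A neighbor of $x$ outside $U$ lies outside $Z_{s_j}$ for some $j$. By (Z1) there is at most one such neighbor for each $j$, and so at most $b$ in total.

\emph{Case $x\notin U$.} Choose $j$ such that $x\notin Z_s$ for all $s\in P_j$. A neighbor of $x$ in $U$ lies in $Z_s$ for some $s\in P_j$. By (Z2), the indices $s\in P_j$ for which $x$ has a neighbor in $Z_s$ form an independent set of $D$. By (Z1), each of them accounts for one neighbor. So $x$ has at most $a$ neighbors in $U$.

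Next we compute $\varepsilon(U)$. If $z_s$ is the indicator function of $Z_s$, then the indicator function of $U$ is
\[\prod_j\Big(1-\prod_{s\in P_j}(1-z_s)\Big).\]
This is a multilinear polynomial in the $z_s$, in which $\prod_{s\in S}z_s$ has coefficient $\pm1$. By (Z3) no other monomial contributes to $\varepsilon(U)$. Thus $\varepsilon(U)=\pm N$.

Now put $K=\even(V\setminus U)\cup\odd(U)$. Every edge inside $K$ or inside $V\setminus K$ joins $U$ to $V\setminus U$, so both sets are $(a,b)$-sets by the two cases above. Moreover, $|K|=|\even(V)|-\varepsilon(U)=\frac{|V|}2\mp N$.

Finally, if $ab\geq\theta(D)$, partition $S$ into $\theta(D)$ cliques and collect these into at most $b$ groups of at most $a$ cliques each.
\end{proof}

These families behave well under the Cartesian product $G\square G'$, where a vertex $(x,x')$ is even if $x$ and $x'$ have the same parity.

\begin{lemma}\label{lem:product}
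If $G$ has a $D$-family of weight $N$ and $G'$ has a $D'$-family of weight $N'$, then $G\square G'$ has a $(D\sqcup D')$-family of weight $NN'$.
\end{lemma}
\begin{proof}
Take the sets $Z_s\times V(G')$ and $V(G)\times Z'_{s'}$. An edge leaving $Z_s\times V(G')$ changes the first coordinate along an edge leaving $Z_s$, and similarly for the other sets. So (Z1) and (Z2) are inherited. Property (Z3) follows from $\varepsilon(X\times X')=\varepsilon(X)\varepsilon(X')$.
\end{proof}

\section{Reflection groups}

Let $\mathbb F$ be a field of characteristic different from $2$. A \emph{reflection} of $\mathbb F^n$ is a map
\[s(x)=x-f_s(x)v_s,\]
where $v_s$ is a vector and $f_s$ is a linear form with $f_s(v_s)=2$. It is an involution of determinant $-1$. We call a set $S$ of reflections \emph{linearly independent} if both $(v_s)_{s\in S}$ and $(f_s)_{s\in S}$ are linearly independent. For orthogonal reflections of $\mathbb R^n$ the form $f_s$ is a nonzero multiple of $\langle v_s,\cdot\rangle$, so the two conditions coincide.

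Throughout this section $S$ is a nonempty linearly independent set of reflections that generates a finite group $W$. The graph $\Cay(W,S)$ is bipartite, the even vertices being those of determinant $1$. The \emph{diagram} $D(S)$ is the graph on $S$ in which $s$ and $t$ are adjacent if $st\neq ts$. For $s\in S$ we consider the subgroup
\[Z_s=\langle S\setminus\{s\}\rangle .\]

\begin{lemma}\label{lem:subgroups}
The following hold:
\begin{enumerate}
\item $s\notin Z_s$ for all $s\in S$, that is, $\Cay(W,S)$ is minimal,
\item $\bigcap_{s\in S}Z_s=\{1\}$,
\item if $s,t\in S$ are distinct and $st\in Z_sZ_t$, then $st=ts$.
\end{enumerate}
\end{lemma}
\begin{proof}
By linear independence there are vectors $u_s$ and linear forms $g_s$ such that $f_t(u_s)$ and $g_s(v_t)$ equal $1$ for $t=s$ and $0$ for $t\neq s$. Every generator $t\neq s$ fixes $u_s$ and satisfies $g_s\circ t=g_s$. Hence
\[zu_s=u_s\quad\text{and}\quad g_s\circ z=g_s\qquad\text{for all }z\in Z_s,\]
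whereas $su_s=u_s-v_s$ and $g_s\circ s=g_s-f_s$. This gives (1).

An element of all the $Z_s$ fixes all the $u_s$. Like any element of $W$, it also fixes $L=\bigcap_s\ker f_s$ pointwise. Since $x-\sum_sf_s(x)u_s\in L$ for every $x\in\mathbb F^n$, it is the identity. This gives (2).

For (3), let $st=yz$ with $y\in Z_s$ and $z\in Z_t$. Then
\[g_s(u_t)=g_s(yzu_t)=g_s(stu_t)=(g_s-f_s)(u_t-v_t)=g_s(u_t)+f_s(v_t).\]
So $f_s(v_t)=0$. Taking inverses we have $ts\in Z_tZ_s$, and so also $f_t(v_s)=0$. Therefore $st$ and $ts$ both map $x$ to $x-f_s(x)v_s-f_t(x)v_t$.
\end{proof}

\begin{lemma}\label{lem:family}
The subgroups $(Z_s)_{s\in S}$ form a $D(S)$-family of weight $1$ in $\Cay(W,S)$.
\end{lemma}
\begin{proof}
If $t\in S\setminus\{s\}$, then $w\in Z_s$ if and only if $wt\in Z_s$. So all edges leaving $Z_s$ have the form $\{w,ws\}$, which proves (Z1).

Let $s\neq t$, and let $w\notin Z_s\cup Z_t$ have a neighbor in each of the two subgroups. By the above, $ws\in Z_s$ and $wt\in Z_t$. Then $st=(ws)^{-1}(wt)\in Z_sZ_t$, and $s,t$ commute by Lemma~\ref{lem:subgroups}(3). This proves (Z2).

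If $I\subsetneq S$ and $t\in S\setminus I$, then $w\mapsto wt$ maps $\bigcap_{s\in I}Z_s$ onto itself and exchanges even and odd vertices. Together with Lemma~\ref{lem:subgroups}(2), this proves (Z3).
\end{proof}

We can now prove our main result. Recall that $\theta(D)=\alpha(D)$ holds for every perfect graph $D$.

\begin{theorem}\label{thm:reflection}
Let $S$ be a nonempty linearly independent set of reflections generating a finite group $W$. Let $G=\Cay(W,S)$ and $D=D(S)$. Then $\kappa(G)=\alpha(D)$ and
\[\left\lceil\sqrt{\kappa(G)}\right\rceil\leq\sigma(G)\leq\min\left\{\kappa(G),\left\lceil\sqrt{\theta(D)}\right\rceil\right\}.\]
If $\theta(D)=\alpha(D)$, then $\sigma(G)=\lceil\sqrt{\kappa(G)}\rceil$, and $G$ has an $(a,b)$-set with more than half the vertices if and only if $ab\geq\kappa(G)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:subgroups}(1), any $k$ pairwise commuting elements of $S$ form a basis of a subgroup $\mathbb Z_2^k$, and so they yield a subgraph $Q_k$. Hence $\kappa(G)\geq\alpha(D)$.

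By Lemma~\ref{lem:family} we may apply Lemma~\ref{lem:construction}. The partition of $S$ with a single part gives an $(\alpha(D),1)$-set with more than half the vertices. Thus $\sigma(G)\leq\alpha(D)$, and Proposition~\ref{prop:lower} gives $\kappa(G)\leq\alpha(D)$.

Finally, an $(a,b)$-set with more than half the vertices exists if $ab\geq\theta(D)$ by Lemma~\ref{lem:construction}, and only if $ab\geq\kappa(G)$ by Proposition~\ref{prop:lower}. The remaining claims on $\sigma(G)$ are the case $a=b$.
\end{proof}

\section{Coxeter groups and transposition trees}

Let $(W,S)$ be a finite Coxeter system with $S\neq\emptyset$. We use two standard facts, see~\cite[Chapters~2, 5, and~6]{Humphreys}. First, $W$ acts faithfully on a Euclidean space in such a way that $S$ consists of the orthogonal reflections along a basis, the simple roots. Second, the Coxeter-Dynkin diagram, which without its labels is $D(S)$, is a forest. By K\H{o}nig's theorem, the vertices of a forest $D$ can be partitioned into $\alpha(D)$ edges and single vertices. So $\theta(D(S))=\alpha(D(S))$, and the conjecture follows from Theorem~\ref{thm:reflection}.

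The resulting set exceeds half the vertices by one. For factors of type $\mathbf{A_n}$ a larger excess is obtained in~\cite[Corollary~6.7]{GK}. In order to retain it, we recast~\cite[Theorem~6.6]{GK} in our terms.

\begin{lemma}\label{lem:typeA}
Let $k=\lceil\frac n2\rceil$ and let $D$ be the edgeless graph on $\{1,\ldots,k\}$. The Cayley graph of $\mathbf{A_n}$ has a $D$-family of weight $k!$.
\end{lemma}
\begin{proof}
The vertices are the orderings of $1,\ldots,n+1$, and an edge exchanges two consecutive entries. Let $Z_i$ be the set of orderings in which $2i-1$ precedes $2i$. An edge leaving $Z_i$ exchanges these two entries, so (Z1) holds, and (Z2) is void. If $j\notin I$, then exchanging the values $2j-1$ and $2j$ preserves $\bigcap_{i\in I}Z_i$ and reverses parity.

It remains to compute $\varepsilon(Z)$ for $Z=Z_1\cap\dots\cap Z_k$. Given an element of $Z$, find the first of the pairs of positions $(1,2),\ldots,(2k-1,2k)$ whose entries do not form a set $\{2i-1,2i\}$, and exchange these entries. Where it is defined, this is a parity-reversing involution of $Z$. It is undefined exactly on the $k!$ orderings that start with the $k$ blocks $(2i-1,2i)$ in some order. All of these are even.
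\end{proof}

\begin{theorem}\label{thm:coxeter}
The Cayley graph $G$ of any nontrivial finite Coxeter system $(W,S)$ satisfies
\[\sigma(G)=\left\lceil\sqrt{\kappa(G)}\right\rceil.\]
More precisely, let $\mathbf{A_{n_1}},\ldots,\mathbf{A_{n_j}}$ be the irreducible factors of type $\mathbf A$, where $j\geq0$. If $ab\geq\kappa(G)$, then $W$ can be partitioned into two $(a,b)$-sets, one of which has $\frac{|W|}2+\prod_{i=1}^j\lceil\frac{n_i}2\rceil!$ elements. If $ab<\kappa(G)$, then no $(a,b)$-set has more than $\frac{|W|}2$ elements.
\end{theorem}
\begin{proof}
The graph $G$ is the Cartesian product of the Cayley graphs of the irreducible factors. Use Lemma~\ref{lem:typeA} for the factors of type $\mathbf A$ and Lemma~\ref{lem:family} for the others. By Lemma~\ref{lem:product} we obtain a $D$-family of weight $\prod_i\lceil\frac{n_i}2\rceil!$. Here $D$ arises from $D(S)$ by replacing the path on $n_i$ vertices belonging to $\mathbf{A_{n_i}}$ by $\lceil\frac{n_i}2\rceil$ isolated vertices, for each $i$. So $D$ is a forest, and
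\[\theta(D)=\alpha(D)=\alpha(D(S))=\kappa(G)\]
by Theorem~\ref{thm:reflection}. Lemma~\ref{lem:construction} and Proposition~\ref{prop:lower} now give all claims.
\end{proof}

The sets are explicit. For instance, the diagram of $\mathbf{E_8}$ splits into two paths $P_1,P_2$ on four vertices each. Let $U$ consist of the elements that can be written without using some generator from $P_1$, and can also be written without using some generator from $P_2$. Then $\even(W\setminus U)\cup\odd(U)$ and its complement have different sizes, and both induce maximum degree at most $2=\sqrt{4}$.

\bigskip

Theorem~\ref{thm:reflection} also applies to generating sets that are not Coxeter systems. For a tree $T$ on $\{1,\ldots,n\}$, let $\Cay(S_n,T)$ be the Cayley graph of the symmetric group with respect to the transpositions $(ij)$ given by the edges of $T$. Let $\nu(T)$ be the size of a largest matching in $T$.

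\begin{corollary}\label{cor:trees}
For every tree $T$ on $n\geq2$ vertices, we have $\sigma(\Cay(S_n,T))=\lceil\sqrt{\nu(T)}\rceil$.
\end{corollary}
\begin{proof}
The transposition $(ij)$ is the orthogonal reflection of $\mathbb R^n$ along $e_i-e_j$. These vectors are linearly independent because $T$ has no cycle. The diagram $D$ is the line graph of $T$, so $\alpha(D)=\nu(T)$. By K\H{o}nig's theorem the edges of $T$ can be partitioned into $\nu(T)$ stars, which are cliques of $D$. Thus $\theta(D)=\alpha(D)$ and Theorem~\ref{thm:reflection} applies.
\end{proof}

If $T$ is a star on at least three vertices and $S$ is taken as a single part, then $U$ is the set of permutations that fix some leaf. The resulting partition is exactly the one found in~\cite[Theorem~3.3]{GK}.

\section{Minimal Cayley graphs}

We have seen that $\sigma\leq\kappa$ for linearly independent reflections. We now show that nothing of this kind follows from minimality alone.

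In the direct product $H\times H'$, the vertices $(x,i)$ and $(y,j)$ are adjacent if $x,y$ are adjacent in $H$ and $i,j$ are adjacent in $H'$. A result of Alon~\cite[Theorem~7.2]{GK} gives $\sigma(H\times K_2)>\frac{d-\lambda}2$ if $H$ is $d$-regular and all its nontrivial eigenvalues lie in $[-\lambda,\lambda]$. However, if $H\times K_2$ is a minimal Cayley graph, then $\lambda\geq d-4$ by~\cite[Lemma~7.6]{GK}. We avoid this obstacle by using only the least eigenvalue.

\begin{theorem}\label{thm:least}
Let $H$ be a $d$-regular graph with $d\geq1$ and least eigenvalue $-\lambda$. Then
\begin{enumerate}
\item $\sigma(H\times K_2)>\dfrac{d-\lambda}{3}$,
\smallskip
\item $\sigma(H\times C_{2h+1})>\dfrac{d-\lambda-d/h}{4h+2}$ for every integer $h\geq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $H$ have $n$ vertices and adjacency matrix $A$, and note that $0<\lambda\leq d$. In both parts, $K$ is a vertex set of the product that is larger than the independence number, and $k$ is the maximum degree it induces. For a vertex $x$ of $H$ we write $K(x)=\{i\mid(x,i)\in K\}$.

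\medskip
\noindent(1) We have $|K|>n$. So the sets $X=\{x\mid |K(x)|=2\}$ and $Y=\{x\mid K(x)=\emptyset\}$ satisfy $|X|>|Y|$. Write $e(X,Y)=\mathbf 1_X^{T}A\mathbf 1_Y$, and similarly for other pairs of sets. For $x\in X$, the induced degrees of the two vertices above $x$ add up to the sum of $|K(y)|$ over the neighbors $y$ of $x$. Hence
\begin{equation}\label{eq:fibers}
2k|X|\geq d|X|+e(X,X)-e(X,Y).
\end{equation}
Evaluating the quadratic form of $A$ at $\mathbf 1_X-\mathbf 1_Y$ gives
\[e(X,X)+e(Y,Y)-2e(X,Y)\geq-\lambda(|X|+|Y|).\]
Since $e(Y,Y)\leq d|Y|-e(X,Y)$, it follows that
\[3\big(e(X,Y)-e(X,X)\big)\leq 3e(X,Y)-e(X,X)\leq d|Y|+\lambda(|X|+|Y|)<(d+2\lambda)|X|.\]
With \eqref{eq:fibers} we obtain $2k>d-\frac{d+2\lambda}3$, as claimed.

\medskip
\noindent(2) Let $m=2h+1$ and take $\mathbb Z_m$ as the vertex set of the cycle. As the cycle has an independent set of size $h$, we have $|K|>hn$. Define vectors $p,q$ by
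\[p(x)=\sqrt{\max\{|K(x)|-h,0\}},\qquad q(x)=\sqrt{\max\{h-|K(x)|,0\}}.\]
They have disjoint supports, and $\|p\|^2-\|q\|^2=|K|-hn>0$.

Fix $x$ with $p(x)>0$. At most $mk$ edges inside $K$ have an end above $x$. So for at least $d-mk$ neighbors $y$ of $x$, the set $K(y)$ is disjoint from $(K(x)-1)\cup(K(x)+1)$. Consider such a $y$.

If $K(x)=\mathbb Z_m$, then $K(y)=\emptyset$, so $p(x)^2=h+1$ and $q(y)^2=h$. Otherwise $K(x)$ is a nonempty proper subset of $\mathbb Z_m$. Since $2$ generates $\mathbb Z_m$, we then have $K(x)-1\neq K(x)+1$. Therefore $|K(y)|\leq m-|K(x)|-1=2h-|K(x)|$, which means $q(y)\geq p(x)$. In both cases $p(x)\leq(1+\frac1{2h})q(y)$. Multiplying by $p(x)$ and summing over all these pairs $x,y$, we get
\[(d-mk)\|p\|^2\leq\Big(1+\frac1{2h}\Big)\,p^TAq.\]
On the other hand,
\[4p^TAq=(p+q)^TA(p+q)-(p-q)^TA(p-q)\leq(d+\lambda)(\|p\|^2+\|q\|^2)<2(d+\lambda)\|p\|^2.\]
Thus $d-mk<(1+\frac1{2h})\frac{d+\lambda}2\leq\frac{d+\lambda}2+\frac d{2h}$, which rearranges to the claim.
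\end{proof}

We therefore need minimal Cayley graphs whose least eigenvalue is far from $-d$. Recently, Balla, Hodor, Kielak, Kosiorowski, and Kr\'al'~\cite{BHKKK} constructed such graphs with least eigenvalue above $-4d^{7/8}$ for infinitely many $d$, as well as a variant of large girth. Their graphs can be used in Theorem~\ref{thm:least}(1), but their generating sets contain no involutions, and we need involutions in order to apply (2). A much weaker eigenvalue bound is enough for us, and it has a short proof. The way of obtaining large girth by reduction modulo a prime goes back to Margulis~\cite{Margulis}.

\begin{lemma}\label{lem:base}
For every $g\geq3$ there is a $\delta>0$ with the following property. For every $r\geq1$ there is a finite group $\Gamma$ with a minimal generating set $C$ of $d=3r$ involutions, such that $\Cay(\Gamma,C)$ has girth at least $g$ and least eigenvalue at least $-(1-\delta)d$.
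\end{lemma}
\begin{proof}
Call a word \emph{short} if it is nonempty, has length less than $g$, and has no two equal consecutive letters. If no short word in some generating involutions equals $1$, then these are distinct and their Cayley graph has girth at least $g$.

We start with $r=1$. The group $\PSL(2,\mathbb Z)$ is the free product of a group $\langle x\rangle$ of order $2$ and a group $\langle y\rangle$ of order $3$, see~\cite[Section~I.4]{Serre}. Put $t_i=y^ixy^{-i}$ for $i=0,1,2$. A short word $t_{i_1}\cdots t_{i_\ell}$ equals $y^{i_1}xy^{i_2-i_1}x\cdots xy^{-i_\ell}$, which is not $1$ by the normal form in free products. There are finitely many short words, so for a large prime $p\geq 5$ they all remain nontrivial in the simple quotient $\Lambda=\PSL(2,p)$. Let $T$ be the image of $\{t_0,t_1,t_2\}$ in $\Lambda$.

The subgroup $\langle t_0,t_1,t_2\rangle$ is normalized by $x$ and $y$. So $T$ generates a nontrivial normal subgroup of $\Lambda$, that is, all of $\Lambda$. It does so minimally, because two involutions generate a dihedral group. Since $\Lambda$ has no subgroup of index $2$, the connected cubic graph $B=\Cay(\Lambda,T)$ is not bipartite. Its least eigenvalue is therefore $-3(1-\delta)$ for some $\delta>0$.

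For general $r$, let $F$ be the free product of $r$ copies of $\Lambda$, generated by $r$ copies of $T$. In a short word in these $3r$ generators, each maximal segment from a single copy is nontrivial in $\Lambda$. So the word is nontrivial in $F$. A free product of finite groups is residually finite~\cite{Gruenberg}. Hence $F$ has a normal subgroup $M$ of finite index that contains no short word. After intersecting, we may assume that $M$ lies in the kernel of the natural map $F\to\Lambda^r$.

Let $\Gamma=F/M$ and let $C$ be the image of the $3r$ generators. Then $\Cay(\Gamma,C)$ has girth at least $g$. The map $\Gamma\to\Lambda^r$ sends $C$ bijectively onto a minimal generating set of $\Lambda^r$, so $C$ is minimal. The same map shows that each copy of $\Lambda$ embeds in $\Gamma$. So the edges of $\Cay(\Gamma,C)$ are partitioned into $r$ spanning subgraphs, each a disjoint union of copies of $B$. The adjacency matrix is thus a sum of $r$ symmetric matrices with least eigenvalue $-3(1-\delta)$, and the lemma follows.
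\end{proof}

Graphs of girth at least $5$ contain no $Q_2$. So the next result answers~\cite[Question~7.7]{GK} in the negative.

\begin{corollary}\label{cor:girth}
For every $g\geq3$ there is a $c>0$ such that for every $r\geq1$ there is a bipartite minimal Cayley graph $G$, generated by $d=3r$ involutions, with girth at least $g$ and $\sigma(G)>cd$.
\end{corollary}
\begin{proof}
Take $H=\Cay(\Gamma,C)$ from Lemma~\ref{lem:base} and let $G=H\times K_2=\Cay(\Gamma\times\mathbb Z_2,C\times\{1\})$. The graph $H$ is connected, and it is not bipartite since $-d$ is not an eigenvalue. So $G$ is connected, that is, $C\times\{1\}$ generates. Projecting to $\Gamma$ shows that no proper subset does. As $G$ covers $H$, its girth is at least $g$. Theorem~\ref{thm:least}(1) gives $\sigma(G)>\delta d/3$.
\end{proof}

Replacing the edge by a long odd cycle, we get a positive answer to~\cite[Question~8.2]{GK} for minimal Cayley graphs.

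\begin{corollary}\label{cor:nonbip}
There is a $c>0$ such that for every $r\geq1$ there is a minimal Cayley graph $G$ of degree $6r$ and chromatic number $3$ with $\sigma(G)>cr$.
\end{corollary}
\begin{proof}
Take $\delta$ and $H=\Cay(\Gamma,C)$ from Lemma~\ref{lem:base} with $g=3$. Fix an integer $h\geq2/\delta$ and let $m=2h+1$. Since $C$ consists of involutions, we have
\[G:=\Cay(\Gamma\times\mathbb Z_m,C\times\{1\})=H\times C_m,\]
which has degree $6r$. The square of any element of $C\times\{1\}$ generates the factor $\mathbb Z_m$. So $C\times\{1\}$ generates the group, and it is minimal because $C$ is.

The graph $G$ maps homomorphically to $C_m$, so it is $3$-colorable. It is not bipartite: if $H$ has a cycle of odd length $\ell$, then walking $\ell m$ steps around both cycles gives an odd closed walk. Finally, Theorem~\ref{thm:least}(2) with $d=3r$ gives $\sigma(G)>\frac{3\delta r}{8h+4}$.
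\end{proof}

\section{Conclusions}

Huang's bound gives the exact sensitivity of all finite Coxeter groups and all transposition trees, while for general minimal Cayley graphs it can be arbitrarily far from the truth. For linearly independent reflections, Theorem~\ref{thm:reflection} determines $\sigma$ when $\theta(D)=\alpha(D)$ and also when $\kappa\leq2$. Other diagrams, such as disjoint unions of many pentagons, leave a gap between our bounds.

\begin{question}
Does $\sigma(G)=\lceil\sqrt{\kappa(G)}\rceil$ hold for the Cayley graph of every finite group with respect to a linearly independent set of reflections?
\end{question}

We have not tried to maximize the size of the sets in Theorem~\ref{thm:coxeter}. The computations in~\cite[Table~2]{GK} show that for several groups much larger sets of the same maximum degree exist.

Finally, the graphs of Corollary~\ref{cor:nonbip} contain many $4$-cycles, in contrast to those of Corollary~\ref{cor:girth}.

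\begin{question}
Are there non-bipartite minimal Cayley graphs whose girth and sensitivity are both arbitrarily large?
\end{question}

\end{document}
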